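\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Ellipticity and BLD-ellipticity]{Twisted cohomology and a gap between ellipticity and BLD-ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge8$ we construct a closed oriented manifold, with fundamental group $\ZZ^5$, that receives a Lipschitz map of positive asymptotic degree from $\RR^n$ but no map of bounded length distortion (BLD). Thus Gromov's ellipticity, quasiregular ellipticity and BLD-ellipticity do not all coincide for closed manifolds.

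The obstruction concerns a compact convex set $\cA(f)$, obtained by applying invariant means to the forms pulled back by a Lipschitz map $f$. If the target carries a twisted cohomology class whose degree is smaller than the large-scale codimension of its support, then $\cA(f)$ contains an element of degree zero. In our example, the averages at a fixed basepoint nevertheless have positive degree.
\end{abstract}

\maketitle

\section{Introduction}

A closed oriented Riemannian $n$-manifold $M$ is \emph{elliptic}, in the sense of Gromov \cite[2.41]{G}, if there is a Lipschitz map $f:\RR^n\to M$ with
$$
\limsup_{R\to\infty}R^{-n}\int_{B_R(0)}f^*\vol_M>0 .
$$
It is \emph{BLD-elliptic} \cite{LP} if it receives a map of bounded length distortion from $\RR^n$, that is, a Lipschitz map whose Jacobian satisfies $J_f\ge c>0$ almost everywhere \cite{MV}. It is \emph{quasiregularly elliptic} if it receives a nonconstant continuous map $f\in W^{1,n}_{\rm loc}(\RR^n,M)$ with $|Df|^n\le KJ_f$ almost everywhere.

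The second property implies the other two, and it has been an open problem whether the three coincide. The equivalence of the first and third goes back to a suggestion of Gromov and is the main question left open by Manin--Prywes \cite{MP}. The equivalence of the second and third was suggested by Pankka; see \cite[\S1.1]{MP}. We show that the first and second are different. A Jacobian that is positive on average cannot always be traded for one that is uniformly positive.

To describe the obstruction, fix an $n$-form $\omega$ on $M$ with integral one, and let $f:\RR^n\to M$ be Lipschitz. For a closed form $\alpha$ on $M$, integrate coefficientwise to define
$$
\Phi_\alpha(z):=\int_{z+[0,1]^n}(f^*\alpha)_x\,dx\in\Lambda^*\RR^n,\qquad z\in\ZZ^n .
$$
Each invariant mean $\mathsf A$ on $\ZZ^n$ gives a linear map $L_{\mathsf A}:H^*(M;\RR)\to\Lambda^*\RR^n$ by $L_{\mathsf A}[\alpha]:=\mathsf A[\Phi_\alpha]$. Put
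$$
\cA(f):=\{L_{\mathsf A}:\mathsf A\text{ an invariant mean on }\ZZ^n\},
$$
and define $\deg L$ by $L[\omega]=(\deg L)\,dx_1\wedge\dots\wedge dx_n$. If $f$ is a BLD map, then $\deg>0$ on all of $\cA(f)$.

\begin{definition}\label{def:thin}
Let $(u,w):M\to S^1\times T^k$ be smooth, with $k\ge2$ and $[dw_1\wedge\dots\wedge dw_k]\ne0$ in $H^k(M;\RR)$. For $\lambda>0$, let $\RR_\lambda$ be the pullback under $u$ of the flat line bundle with monodromy $\lambda$. A class in $H^q(M;\RR_\lambda)$ is \emph{thin} if $q<k$ and it is represented by a form supported in $w^{-1}(D)$, for some embedded closed disc $D\subset T^k$.
\end{definition}

\begin{mainthm}\label{thm:A}
If $M$ carries a nonzero thin class, then for every Lipschitz map $f:\RR^n\to M$ the set $\cA(f)$ contains an element of degree zero.
\end{mainthm}

The set $\cA(f)$ records averages over cubes whose centers may move. Averages at a fixed basepoint escape this constraint.

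\begin{mainthm}\label{thm:B}
For every $n\ge8$ there are a closed oriented smooth $n$-manifold $M$ with $\pi_1(M)=\ZZ^5$ and a nonzero thin class, a Lipschitz map $F:\RR^n\to M$, and $\delta>0$ such that
$$
\lim_{R\to\infty}R^{-n}\int_{R\Omega}F^*\omega=\delta\,|\Omega|
$$
for every box or ball $\Omega\subset\RR^n$.
\end{mainthm}

The two theorems together give the gap.

\begin{mainthm}\label{thm:C}
The manifold $M$ of Theorem~\ref{thm:B} is elliptic and is not BLD-elliptic. Moreover, every uniformly continuous quasiregular map $\RR^n\to M$ has a sequence of translates that converges locally uniformly to a constant.
\end{mainthm}

We do not decide whether $M$ is quasiregularly elliptic. If it is, it refutes Pankka's suggestion. If it is not, it answers the question of Gromov and Manin--Prywes in the negative.

The obstructions known so far do not separate the three properties. Each of them forces $H^*(M;\RR)$ to embed in $\Lambda^*\RR^n$, by Berdnikov--Guth--Manin \cite{BGM} and Heikkil\"a--Pankka \cite{HP}, the latter building on Prywes \cite{P}. Each forces $\pi_1(M)$ to be virtually abelian, by Le Donne--Pankka \cite{LP} and Manin--Prywes \cite{MP}. Manin--Prywes separate ellipticity from quasiregular ellipticity for open manifolds. They also construct closed elliptic manifolds that are not nilpotent spaces, namely connected sums of $T^{n-k}\times S^k$ with rational homology spheres. The extra homology in those examples is torsion, whereas ours is detected by differential forms.

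The set $\cA(f)$ is adapted from Mukherjee--Samanta--Thandar \cite{MST}. They attach a convex set of invariant-mean linearizations to a quasi-isometry of nilpotent groups, describe it using moving basepoints, and obtain a metric gap from a cohomological constraint on it. Lemma~\ref{lem:support} is their support formula in our setting. They observe that a fixed basepoint may see only part of the set \cite[Remark 5.10]{MST}; here the topology of the target forces this for $F$. Averaged pullbacks also appear in Antonelli--Young \cite{AY} and in \cite{BGM}.

The proof of Theorem~\ref{thm:A} uses a Caccioppoli estimate and a projection of Federer--Fleming type \cite{FF}. The construction of $F$ draws on three further known ideas. The first is that the fundamental group can distort higher homotopy groups exponentially; see \cite{Ma}. The second is that a uniform charge can be sent to infinity along a sparse tree, a phenomenon related to the vanishing of higher cohomology for hyperfinite relations \cite{FM}. The third is Nash's use of helices to gain length \cite{N}.

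\emph{Organization.} Sections \ref{sec:prelim} and \ref{sec:A} collect conventions and the properties of $\cA(f)$. Section~\ref{sec:thin} proves the obstruction. Section~\ref{sec:manifold} constructs $M$, and Section~\ref{sec:map} constructs $F$.

\section{Preliminaries}\label{sec:prelim}

Target manifolds are smooth, closed, connected and oriented, and $T^k=\RR^k/\ZZ^k$. Cubes and boxes are parallel to the axes. The letters $C$ and $c$ denote positive constants that may change from line to line.

Pullback of smooth forms by locally Lipschitz maps commutes with $d$ and satisfies Stokes' theorem. If $H$ is a locally Lipschitz homotopy and $\alpha$ is closed, then
\begin{equation}\label{eq:homotopy}
H_1^*\alpha-H_0^*\alpha=d\int_0^1\iota_{\partial_t}H^*\alpha\,dt .
\end{equation}
By embedding $M$ in a Euclidean space and retracting a tubular neighborhood, one obtains two approximation facts. A uniformly continuous map $\RR^n\to M$ is a uniform limit of smooth Lipschitz maps. A continuous map from a compact metric space to $M$ is a uniform limit of Lipschitz maps, which may be taken to agree with it on a closed set where it is already Lipschitz.

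We use the Lov\'asz local lemma in the following form \cite{EL}. Consider finitely many events determined by independent random variables, each event sharing variables with at most $N\ge1$ others. If each has probability at most $1/(4N)$, then with positive probability none of them occurs.

\section{The invariant-mean linearization set of a Lipschitz map}\label{sec:A}

If $\eta$ and $d\eta$ are bounded forms on $\RR^n$, then the integrals of $d\eta$ over cubes of side $R$ are $O(R^{n-1})$, uniformly in the cube. Every invariant mean therefore annihilates the integrals of $d\eta$ over unit cubes. It follows that $L_{\mathsf A}$ is well defined on cohomology. By \eqref{eq:homotopy}, sufficiently uniformly close Lipschitz maps have the same set $\cA(f)$. The map $\mathsf A\mapsto L_{\mathsf A}$ is affine and weak-$*$ continuous, so $\cA(f)$ is nonempty, compact and convex.

\begin{lemma}[Support formula; compare {\cite[Lemma 5.5]{MST}}]\label{lem:support}
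With $\Omega$ ranging over all cubes of side $R$,
$$
\min_{L\in\cA(f)}\deg L=\lim_{R\to\infty}\ \inf_\Omega\ R^{-n}\int_\Omega f^*\omega .
$$
\end{lemma}

\begin{proof}
Up to an error $O(1/R)$, we may restrict to cubes with integer vertices. An invariant mean takes the same value on $\Phi_\omega$ as on its moving average over cubes of side $R$. Hence the minimum is at least the infimum for each $R$.

Conversely, choose cubes with sides tending to infinity whose averages tend to the lower limit of the infima. Their lattice points form a F{\o}lner sequence. A weak-$*$ cluster point of the corresponding averaging functionals is an invariant mean, and its degree is that lower limit.
\end{proof}

\begin{corollary}\label{cor:positive}
Suppose that $f:\RR^n\to M$ is a BLD map, or a uniformly continuous quasiregular map none of whose sequences of translates converges locally uniformly to a constant. Then there is a Lipschitz map $f':\RR^n\to M$ with $\deg>0$ on $\cA(f')$.
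\end{corollary}

\begin{proof}
In the first case take $f'=f$. In the second, the Arzel\`a--Ascoli theorem gives $\ell$ and $c$ such that $\int_\Omega|Df|^n\ge c$ for every cube of side $\ell$. Let $f'$ be a smooth Lipschitz map uniformly close to $f$. Retract the linear homotopy between them to $M$. Formula \eqref{eq:homotopy} extends to this homotopy by smooth approximation, and gives
$$
(J_f-J_{f'})\,dx=d\eta,\qquad |\eta|\le C(1+|Df|)^{n-1}.
$$
Let $\psi$ be a cutoff equal to one on a cube of side $R$, supported in the doubled cube, with $|\nabla\psi|\le C/R$. By Young's inequality,
$$
\int\psi^nJ_{f'}\ge\int\psi^n\Bigl(K^{-1}|Df|^n-\varepsilon(1+|Df|^n)\Bigr)-C_\varepsilon\int|\nabla\psi|^n .
$$
For small $\varepsilon$ and then large $R$, the right side is at least one for every translate of $\psi$. Averaging over translates shows that the averages of $J_{f'}$ over all sufficiently large cubes have a positive lower bound. Now apply Lemma~\ref{lem:support}.
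\end{proof}

\section{Thin classes and the cohomological obstruction}\label{sec:thin}

Let $u,w,k,q$ be as in Definition~\ref{def:thin}. In the next two lemmas, $f:\RR^n\to M$ is smooth and Lipschitz, and $\deg>0$ on $\cA(f)$. We also write $u:\RR^n\to\RR$ and $w:\RR^n\to\RR^k$ for lifts of $u\circ f$ and $w\circ f$. Put $s=k-\frac12>q$.

\begin{lemma}[Volume of tubes]\label{lem:tubes}
For every $\rho>0$ there is $C$ such that, for all $a\in\RR^k$ and all cubes $\Omega$ of side $R\ge1$,
$$
\bigl|\{x\in\Omega:|w(x)-a|\le\rho\}\bigr|\le CR^{n-s}.
$$
\end{lemma}

\begin{proof}
By Poincar\'e duality there is a closed form $\kappa$ on $M$ such that $dw_1\wedge\dots\wedge dw_k\wedge\kappa$ has integral one. Write its pullback as $J\,dx$. By Lemma~\ref{lem:support}, there is $\ell$ such that the average $\bar J(x)$ of $J$ over $x+[0,\ell]^n$ is at least $c$ for all $x$. Since $J$ is bounded, every compactly supported Lipschitz function $\varphi$ satisfies
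\begin{equation}\label{eq:average}
\Bigl|\int\varphi\,(J-\bar J)\Bigr|\le C\int|\nabla\varphi| .
\end{equation}

For $r\ge1$, put $\varrho=(|w-a|^2+r^2)^{1/2}$. On $\RR^k$, the vector field $\varrho^{-s}(w-a)$ has norm at most $\varrho^{1-s}$. Its divergence
$$
\Psi=\varrho^{-s}\bigl(k-s|w-a|^2/\varrho^2\bigr)
$$
satisfies $\frac12\varrho^{-s}\le\Psi\le k\varrho^{-s}$ and $|\nabla\Psi|\le C\varrho^{-s}/r$. Pulling back to $\RR^n$, we obtain
$$
\Psi J\,dx=d(\xi\wedge f^*\kappa),\qquad|\xi|\le C\varrho^{1-s}.
$$
Let $\psi$ be a cutoff for $\Omega$ as in the previous proof, and put $I=\int\psi^s\varrho^{-s}$. Then \eqref{eq:average} and Stokes' theorem give
$$
\frac c2\,I\le\int\psi^s\Psi\bar J
\le\int\psi^s\Psi J+C\int|\nabla(\psi^s\Psi)|
\le C\int\psi^{s-1}|\nabla\psi|\,\varrho^{1-s}+\frac Cr\,I .
$$
The constants do not depend on $a$, $r$ or $\Omega$. Fix $r$ large enough to absorb the last term. H\"older's inequality then yields $I\le C\int|\nabla\psi|^s\le CR^{n-s}$. The integrand of $I$ is bounded below on the set in question.
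\end{proof}

For $a\in\ZZ^k$, put $E_a=w^{-1}(\widetilde D+a)\subset\RR^n$, where $\widetilde D\subset\RR^k$ is a lift of $D$. These closed sets are pairwise disjoint and form a locally finite family.

\begin{lemma}[Avoiding a skeleton]\label{lem:skeleton}
There is $C$ with the following property. For every $a$ there is a locally $C$-Lipschitz map $\pi_a$ from an open neighborhood of $E_a$ to $\RR^n$ that moves points by at most $C$ and has image in a polyhedron of dimension $n-q-1$.
\end{lemma}

\begin{proof}
Take a periodic triangulation of $\RR^n$ with vertex set $\ZZ^n$ and scale it by $R$. Move each vertex independently and uniformly within a ball of radius $\varepsilon R$. For a small $\varepsilon=\varepsilon(n)$, every outcome is a triangulation, obtained from the original by a piecewise affine $2$-bi-Lipschitz homeomorphism.

Fix a $q$-simplex. Choose at most $CR^q$ points of it, specified by barycentric coordinates, that are $1$-dense in it for every outcome. Each of these random points lies in a fixed cube of side $CR$. Its distribution has density at most $CR^{-n}$, because one of its barycentric coordinates is at least $1/(q+1)$. If the simplex comes within distance one of $E_a$, then one of the chosen points is within distance two of $E_a$. Since $w$ is Lipschitz, Lemma~\ref{lem:tubes} bounds the probability of this event by $CR^{q-s}$.

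Each such event shares variables with boundedly many others. Fix $R$, independently of $a$, so large that the local lemma applies to every finite family of them. By compactness, there is an outcome whose entire $q$-skeleton has distance at least one from $E_a$.

In the barycentric subdivision, each top simplex is the join of a face in the $q$-skeleton and a face in the dual $(n-q-1)$-complex. Let $\pi_a$ be the projection along the join lines to the dual complex, restricted to the points at distance more than $\frac12$ from the $q$-skeleton.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $\deg$ does not vanish on $\cA(f)$. By convexity it has a constant sign. After reflecting $\RR^n$ and approximating, we may assume that the sign is positive and that $f$ is smooth.

Let $\beta$ be a representative of the thin class supported in $w^{-1}(D)$. Poincar\'e duality gives a closed $(n-q)$-form $\gamma$ with coefficients in $\RR_{1/\lambda}$ such that $\int_M\beta\wedge\gamma=1$. In flat trivializations over $\RR^n$, their pullbacks are closed real forms $\hat\beta$ and $\hat\gamma$. Replacing $\lambda$ by its inverse if necessary, we have
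$$
|\hat\beta|\le C\lambda^{u},\qquad|\hat\gamma|\le C\lambda^{-u},\qquad \hat\beta\wedge\hat\gamma=f^*(\beta\wedge\gamma).
$$
Moreover $\hat\beta=\sum_a\beta_a$, where $\beta_a$ is closed and supported in $E_a$.

For dimensional reasons, $\pi_a^*\hat\gamma=0$. Apply \eqref{eq:homotopy} to the linear homotopy from $\pi_a$ to the identity. Its tracks have bounded length and $u$ is Lipschitz. Hence, near $E_a$,
$$
\hat\gamma=d\eta_a,\qquad|\eta_a|\le C\lambda^{-u},
$$
with $C$ independent of $a$. It follows that
$$
f^*(\beta\wedge\gamma)=(-1)^q\,d\sum_a\beta_a\wedge\eta_a .
$$
The sum is a bounded form, since its terms are uniformly bounded and have disjoint supports. Thus every element of $\cA(f)$ has degree zero, a contradiction.
\end{proof}

\section{A manifold with an exponentially distorted family of tori}\label{sec:manifold}

Fix $d\ge3$ and put $n=5+d$. Let $\Sigma$ be the mapping torus of the doubling map of the circle, and let $Q=S^1\times D^5$. By general position, the $2$-complex $\Sigma$ embeds in $\partial Q=S^1\times S^4$ so that the first coordinate is homotopic to the projection $\Sigma\to S^1$. Let $V$ be a smooth regular neighborhood of $\Sigma$ in $\partial Q$, and let $U$ be the closure of $\partial Q\setminus V$.

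The projection $\Sigma\to S^1$ has a section, which is isotopic in $\partial Q$ to $S^1\times\{\mathrm{pt}\}$. We may therefore assume that $U\subset S^1\times\operatorname{int}D$ for a closed $4$-disc $D\subset S^4$. Identify $D$ with a disc in $T^4$, so that $U$ is also a subset of $T^5=S^1\times T^4$. Rounding corners, set
$$
Y:=(T^5\times[0,1])\cup_{U\times\{1\}}Q,\qquad M:=\partial(Y\times D^d).
$$
The boundary of the oriented $6$-manifold $Y$ consists of $T^5\times\{0\}$ and of
$$
N:=\bigl((T^5\setminus U)\times\{1\}\bigr)\cup V .
$$
Thus
$$
M=(T^5\times D^d)\cup X,\qquad X:=(N\times D^d)\cup(Y\times S^{d-1}).
$$
Fix $b_0\in S^{d-1}$. From now on, $\omega$ is supported in $O:=T^5\times\frac12D^d$.

\begin{lemma}\label{lem:M}
One has $\pi_1(M)=\ZZ^5$, and $M$ carries a nonzero thin class with $k=4$ and $q=3$.
\end{lemma}

\begin{proof}
Since $\Sigma$ has codimension three in $\partial Q$, the set $U$ is connected and $\pi_1(U)\to\pi_1(Q)$ is an isomorphism. Hence $\pi_1(Y)=\ZZ^5$. As $d\ge3$, we have $\pi_1(M)=\pi_1(Y)$.

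The projection $T^5\times[0,1]\to T^5$ extends to a map $(u,w):Y\to S^1\times T^4$, such that $u|_Q$ is the first coordinate and $w(Q)\subset\operatorname{int}D$. We compose it with the projection $M\to Y$, and smooth the result. That projection has the section $y\mapsto(y,b_0)$, so it is injective on cohomology with any local coefficients. In particular $[dw_1\wedge\dots\wedge dw_4]\ne0$ on $M$.

For one $\lambda\in\{2,\frac12\}$, the $2$-cell of $\Sigma$ is a cycle with coefficients in $\RR_\lambda$, so $H_2(V;\RR_\lambda)\ne0$. Both $Q$ and $T^5$ are acyclic with these coefficients. By excision and Lefschetz duality,
$$
H^3(Y)\cong H^3(Y,T^5\times[0,1])\cong H^3(Q,U)\cong H_3(Q,V)\cong H_2(V)\ne0,
$$
all with coefficients in $\RR_\lambda$. The pullback of a nonzero element to $M$ is nonzero, and is represented by a form supported in any given neighborhood of the preimage of $Q$. It is therefore thin.
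\end{proof}

Put
$$
\cT:=(V\times D^d)\cup(Q\times S^{d-1})\subset X,\qquad \mathscr M:=\operatorname{Map}(V,\cT).
$$
The basepoint of $\mathscr M$ is the map $\zeta(\vartheta,v)=((\vartheta,0),b_0)$, which collapses $V$ to the core circle of $Q\times\{b_0\}$.

\begin{lemma}[Doubling]\label{lem:doubling}
The space $\cT$ has $\pi_i(\cT)=0$ for $2\le i\le d$. There is an element $t\in\pi_1(\mathscr M,\zeta)$ that acts on $\pi_d(\mathscr M,\zeta)$ as multiplication by two.
\end{lemma}

\begin{proof}
Pass to the infinite cyclic covers defined by the first coordinate. Then $\widetilde Q$ is contractible, and $\widetilde V$ is homotopy equivalent to a telescope of doubling maps of $S^1$. Hence $\widetilde\cT$ is homotopy equivalent to the join $\widetilde V*S^{d-1}$, that is, to a telescope of degree-two maps of $S^{d+1}$. Consequently
$$
\pi_i(\cT)=0\quad(2\le i\le d),\qquad\pi_{d+1}(\cT)=\ZZ[\tfrac12],\qquad\pi_{d+2}(\cT)=\ZZ[\tfrac12]\otimes\ZZ/2=0 .
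$$
A generator of $\pi_1(\cT)=\ZZ$ acts on $\pi_{d+1}(\cT)$ by $2^{\pm1}$.

Since $V\simeq\Sigma$, an element of $\pi_d(\mathscr M,\zeta)$ is a homotopy class of maps $\Sigma\times S^d\to\cT$ that are prescribed on $\Sigma\times\{*\}$. The relative cells have dimensions $d$, $d+1$ and $d+2$. By obstruction theory, the difference class gives an injective homomorphism
$$
\pi_d(\mathscr M,\zeta)\longrightarrow H^1\bigl(\Sigma;\zeta^*\pi_{d+1}(\cT)\bigr).
$$
Rotating the core circle once defines a loop in $\mathscr M$ at $\zeta$. Transport along this loop acts on difference classes through the coefficients, and so multiplies them by $2^{\pm1}$. Let $t$ be this loop or its inverse.
\end{proof}

Let $B$ be the finite polyhedron obtained from $S^1\vee S^d$ by attaching a $(d+1)$-cell along $t\iota-2\iota$. Here $t$ and $\iota$ are the classes of the two spheres, and $*$ is the wedge point. Call a Lipschitz map $g:\RR\times S^{d-1}\to S^d\subset B$ a \emph{generator} if it equals $*$ outside $(0,1)\times S^{d-1}$ and has degree one.

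\begin{proposition}[The local model]\label{prop:model}
There are a smooth function $\chi:T^5\to\RR$ and a Lipschitz map
$$
\Theta:(T^5\times\{*\})\cup\bigl(\chi^{-1}[0,1]\times B\bigr)\longrightarrow M\setminus O
$$
with the following property, for a suitable orientation of $M$. For every generator $g$, the map
$$
T^5\times S^{d-1}\to M,\qquad(x,b)\mapsto\Theta\bigl(x,g(\chi(x),b)\bigr),
$$
extends to a Lipschitz map $T^5\times D^d\to M$ under which the pullback of $\omega$ has integral one.
\end{proposition}

\begin{proof}
It suffices to make the displayed map homotopic in $M\setminus O$ to the inclusion of $\partial(T^5\times D^d)$. We deform this inclusion inside $X$.

Let $Z=\{(\vartheta,rv):(\vartheta,v)\in V,\ 0\le r\le1\}\subset Q$. This is the mapping cylinder of $V\to S^1$, and $Q$ deformation retracts onto it. Slide $T^5\times\{0\}$ to $T^5\times\{1\}$ in $Y$, and then apply this deformation on $U$. The inclusion becomes
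$$
(x,b)\mapsto(\rho(x),b),
$$
where $\rho:T^5\to N\cup Z$ is the identity off $U$ and maps $U$ into $Z$.

Next we deform the inclusion $(N\cup Z)\times S^{d-1}\to X$. We keep it fixed for $b=b_0$, and we keep the image of $Z\times S^{d-1}$ in $\cT$. On $N\times S^{d-1}$, move $b$ linearly to $b_0$ in $D^d$. Extend this homotopy over $Z\times S^{d-1}$ by the homotopy extension property. Since $\pi_{d-1}(\cT)=\pi_d(\cT)=0$, a further homotopy, stationary on $N\times S^{d-1}$, makes the restriction to the core circle of $Z$ independent of $b$.

For each $b$, the restriction to the mapping cylinder $Z$ is now a path in $\mathscr M$, and its endpoints do not depend on $b$. Concatenation with the path for $b_0$ is a homotopy equivalence from the loop space of $(\mathscr M,\zeta)$ to the space of such paths. Our family is therefore homotopic to the concatenation of that fixed path with a family of loops. These loops represent a class $\sigma\in\pi_d(\mathscr M,\zeta)$. By Lemma~\ref{lem:doubling}, there is a based map $\theta:B\to\mathscr M$ with $\theta_*\iota=\sigma$. We may thus take the family of loops to be $b\mapsto\theta\circ g(\cdot,b)$, for any generator $g$.

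To write out the result, let $x\in U$ and $\rho(x)=(\vartheta,rv)$. Put $\chi(x)=4r-1$ and
$$
\Theta(x,\beta)=
\begin{cases}
((\vartheta,(2r-1)v),b_0),& r\ge\frac12,\ \beta=*,\\
\theta(\beta)(\vartheta,v),&\frac14\le r\le\frac12,\\
((\vartheta,0),b_0),&r\le\frac14,\ \beta=* .
\end{cases}
$$
For $x\notin U$, put $\chi(x)=3$ and $\Theta(x,*)=(\rho(x),b_0)$. These maps are continuous and have the required homotopy property.

Finally, replace $\Theta$ by a close Lipschitz approximation, and $\chi$ by a smooth function close to $3\chi-1$. Along the linear homotopy between the two functions, the preimage of $[0,1]$ stays inside the original set $\chi^{-1}[0,1]$. Hence the homotopy class in $M\setminus O$ is unchanged.
\end{proof}

\section{A Lipschitz map of positive asymptotic degree}\label{sec:map}

We write points of $\RR^n$ as $(x,y)\in\RR^5\times\RR^d$. In this section, distances in $\RR^d$ are taken in the maximum norm.

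We shall place a copy of the local model at each point of a lattice in $\RR^d$. Each copy contributes one unit of degree and emits the class $\iota$, which is carried to infinity along a binary tree. After $j$ mergers the class is $2^j\iota=t^j\iota$, and so it costs a derivative of order $j$ only. A reparametrization then removes this cost.

\subsection{The tree}

For $j=ad+l$ with $0\le l<d$, let $P_j\subset\ZZ^d$ be the set of points whose first $l$ coordinates have $2$-adic valuation $a+1$ and whose other coordinates have valuation $a$. A \emph{segment of stage $j$} is a segment of length $2^{a+1}$, parallel to the $(l+1)$st axis, with midpoint in $P_{j+1}$. The segments of stage $j$ are disjoint, and their endpoints are exactly the points of $P_j$. This is the familiar H-tree.

Comparing valuations shows that segments of stages $j$ and $j+1$ meet only at points of $P_{j+1}$. Segments of stages $j$ and $j'\ge j+2$ are disjoint, because some coordinate is constant on both and has different valuations on them. Indeed, one may take the coordinate that varies at stage $j+1$, unless $j'\equiv j+1\pmod d$. In that case any coordinate that is constant on both will do, and one exists since $d\ge3$.

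Scale everything by $\Lambda=20^{12}$. Let $\Gamma_j$ be the union of the scaled segments of stage $j$, and let $\Gamma=\bigcup_j\Gamma_j$. Disjoint segments are at distance at least $\Lambda$. Let a flow of strength $2^j$ run from both ends of each segment of stage $j$ to its midpoint. It is conserved except at the \emph{leaves}, the points of $\Lambda P_0$, each of which emits one unit. The leaves have density $(2\Lambda)^{-d}$.

\subsection{A map with slowly growing derivatives}

Below, a bound on a partial derivative of a locally Lipschitz map is understood as a bound, at every point, on the local Lipschitz constant in that variable. Such bounds obey the chain rule.

\begin{definition}
Let $r,p\ge1$ and $I\subseteq\{1,\dots,5\}\times\ZZ/2$. A locally Lipschitz map $G:\RR^n\to M$ is \emph{$(r,p,I)$-tame} if there is $C$ such that:
\begin{enumerate}
\item[(T1)] $|DG|\le C(1+j)^p$ whenever $\dist(y,\Gamma_j)\le r$;
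\item[(T2)] $|\partial_{y_l}G|\le C$, unless $y$ is within distance $r$ of a segment that is not parallel to the $l$th axis;
\item[(T3)] $|\partial_{x_i}G|\le C$, unless $\dist(y,\Gamma_j)\le r$ for some $j$ with $(i,j\bmod2)\in I$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:G}
There is a $(4,1,I)$-tame map $G$, with $I=\{1,\dots,5\}\times\ZZ/2$, such that
\begin{equation}\label{eq:degG}
\int_\Omega G^*\omega=(2\Lambda)^{-d}|\Omega|+O(R^{n-1})
\end{equation}
for all boxes $\Omega$ with sides at most $R$, where $R\ge1$.
\end{lemma}

\begin{proof}
Write $\langle s\rangle=\min\{1,\max\{0,s\}\}$. Define a height function $m:\RR^d\to[0,\infty)$ by
$$
m(y)=\bigl\langle2-\dist(y,\Gamma)\bigr\rangle\Bigl(j-1+\bigl\langle\dist(y,\Gamma_{j-1})-\tfrac52\bigr\rangle\Bigr)
$$
if $\dist(y,\Gamma_j)\le2$ for some $j\ge1$, and by $m(y)=0$ otherwise. The formulas agree on overlaps. Near $\Gamma_j$, both $m$ and $|\nabla m|$ are $O(1+j)$. Also $\partial_{y_l}m=0$, unless $y$ is within distance $4$ of a segment that is not parallel to the $l$th axis.

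Call a unit cube centered at an integer point of $\Gamma$ a \emph{tree cube}. Up to translating the cube and adding an integer, $m$ has only finitely many restrictions to tree cubes. On a facet crossed by a segment of stage $j$, it is a constant, equal to $j-1$ or $j$. On the cubes centered at leaves it vanishes.

Let $\mathrm e:\RR\to S^1\subset B$ be the covering with $\mathrm e(\ZZ)=*$ that traverses $t$ on $[0,1]$. Let $\varphi:\RR\to[0,1]$ be Lipschitz, zero outside $[0,1]$, and one on $J=[\frac13,\frac23]$. For $y$ outside the interiors of the leaf cubes, start with the map
$$
P(s,y)=\mathrm e\bigl(\varphi(s)m(y)\bigr)\in B .
$$
We modify it on the sets $J\times\square$, where $\square$ is a tree cube.

On the product of $J$ with a facet crossed by a segment of stage $j$, the map $P$ is constantly $*$. Replace it there by a fixed Lipschitz map to $S^d$ that sends the boundary to $*$ and has degree $2^{j-m}\in\{1,2\}$, the facet being cooriented by the flow. In the universal cover of $B$, this sphere is attached at height $m$. It therefore represents
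$$
2^{j-m}\,t^m\iota=2^j\iota .
$$
If $\square$ is not a leaf cube, conservation of the flow now shows that $P$ is null-homotopic on $\partial(J\times\square)$. Only finitely many boundary maps occur, so we can extend over all the sets $J\times\square$ with a common Lipschitz constant. If $\square$ is a leaf cube, then $P$ restricts to a generator on $\RR\times\partial\square$.

Put
$$
G(x,y)=\Theta\bigl(x\bmod\ZZ^5,\ P(\chi(x),y)\bigr),
$$
and extend over the leaf cubes by Proposition~\ref{prop:model}, again using finitely many maps. Then $|\partial_{x_i}G|\le C(1+m)$ and $|\partial_{y_l}G|\le C(1+|\partial_{y_l}m|)$, which gives tameness. The form $G^*\omega$ is bounded and is supported over the leaf cubes. Its integral over the product of $[0,1]^5$ with each leaf cube is one. This gives \eqref{eq:degG}.
\end{proof}

\subsection{Reparametrization}

\begin{lemma}[Helical move]\label{lem:helix}
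Let $G$ be $(r,p,I)$-tame with $r\le\Lambda/100$, and let $(i,\epsilon)\in I$. There is a locally Lipschitz map $g:\RR^n\to\RR^n$ such that $G\circ g$ is $(20r,2p,I\setminus\{(i,\epsilon)\})$-tame. On $B_R(0)$, the displacement and the derivative of $g$ are $O((\log R)^p)$.
\end{lemma}

\begin{proof}
Let $S$ be a segment of stage $j\equiv\epsilon\pmod2$, and put $\ell=(1+j)^p$. Choose two coordinate directions normal to $S$. Identify their span with $\mathbb C$, and let $z$ be the corresponding component of the position of $y$ relative to $S$. Put
$$
\psi(y)=\Bigl\langle2-\frac{\dist(y,S)}{8r}\Bigr\rangle .
$$
Let $\mu$ be the $1$-periodic function with $\mu(s)=-s$ on $[-\frac14,\frac14]$ and with slope one on $[\frac14,\frac34]$. For $\dist(y,S)\le16r$, let $g$ replace $x_i$ and $y$ by
$$
\tau=x_i+\ell\,\psi(y)\Bigl\langle\frac{|z|}r-1\Bigr\rangle\,\mu\Bigl(\frac{x_i}\ell-\frac{\arg z}{2\pi}\Bigr),
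\qquad
\nu=y-4r\,\psi(y)\exp\Bigl(\frac{2\pi\sqrt{-1}\,x_i}{\ell}\Bigr),
$$
leaving the other coordinates of $x$ unchanged. These regions are disjoint for different $S$. Elsewhere let $g$ be the identity.

Near $S$, the displacement and the derivative of $g$ are $O(\ell)$, and
\begin{equation}\label{eq:helix}
|\nu-y|\le4r,\qquad|\partial_{x_i}\tau|\le2,\qquad|\partial_{x_i}\nu|\le C/\ell .
\end{equation}
Only stages $j=O(\log R)$ occur in $B_R(0)$, which gives the last assertion of the lemma. The only segments within distance $50r$ of $S$ have stages $j-1$, $j$ or $j+1$. Hence $|DG|\le C\ell$ at the relevant image points, and (T1) follows from the chain rule.

For (T2), suppose that $\dist(y,S)\le16r$ and that every segment within distance $20r$ of $y$ is parallel to the $l$th axis. Then $S$ is parallel to that axis, and $\partial_{y_l}G$ is bounded at $g(x,y)$. If $j=0$, all derivatives are bounded. If $j\ge1$, the endpoints of $S$ lie on segments of another direction, so $y$ projects to the interior of $S$. Then $\psi$ and $z$ are locally independent of $y_l$. Thus $g$ locally commutes with translation in $y_l$, and (T2) follows.

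The map $g$ commutes with translation in $x_{i'}$ for $i'\ne i$, which gives (T3) for those variables. For $x_i$, the chain rule and \eqref{eq:helix} give
$$
|\partial_{x_i}(G\circ g)|\le\bigl(|\partial_{x_i}G|\circ g\bigr)\,|\partial_{x_i}\tau|+C .
$$
It remains to check that $\partial_{x_i}\tau=0$ whenever $\nu$ is within distance $r$ of a segment $S$ of parity $\epsilon$. In that case $\dist(y,S)\le5r$, so $\psi=1$ near $y$. Moreover,
$$
\bigl|z-4r\exp(2\pi\sqrt{-1}\,x_i/\ell)\bigr|\le\sqrt2\,r .
$$
Hence $|z|>2r$, and $x_i/\ell-(\arg z)/2\pi$ is within $\frac1{12}$ of an integer. Near such a point, $\tau$ is a branch of $\ell(\arg z)/2\pi$, which does not depend on $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The assertions about $M$ are Lemma~\ref{lem:M}. Apply Lemma~\ref{lem:helix} ten times to the map $G$ of Lemma~\ref{lem:G}. We obtain an $(r,p,\emptyset)$-tame map $G'=G\circ g$, with $r=4\cdot20^{10}\le\Lambda/100$ and $p=2^{10}$. In particular, $\partial_xG'$ is bounded.

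On $B_R(0)$, the displacement of $g$ and the derivatives of $g$ and $G$ are bounded by a power of $\log R$. Apply \eqref{eq:homotopy} to the composition of $G$ with the linear homotopy from $g$ to the identity. With \eqref{eq:degG}, this gives
\begin{equation}\label{eq:degGprime}
\int_\Omega(G')^*\omega=(2\Lambda)^{-d}|\Omega|+o(R^n)
\end{equation}
uniformly over boxes $\Omega\subset B_R(0)$.

It remains to bound the derivatives in $y$. Put $W(s)=1+a$ if $s$ is within distance $r$ of $\Lambda$ times an integer of $2$-adic valuation $a<\infty$, and $W(s)=1$ otherwise. On an unscaled segment of stage $j$, each constant coordinate has valuation at least $\lfloor j/d\rfloor$. Hence (T1) and (T2) give
$$
|\partial_{y_l}G'|\le C\,W(y_l)^p .
$$
Let $h$ be the inverse of $s\mapsto\int_0^sW^p$, and define
$$
F(x,y):=G'\bigl(x,h(y_1),\dots,h(y_d)\bigr).
$$
Since $h'=W(h)^{-p}$ almost everywhere, all partial derivatives of $F$ are bounded. Thus $F$ is Lipschitz.

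The integers of valuation $a$ have density $2^{-a-1}$, and at most $2^{-a}R$ of them lie in $[1,R]$. As $\sum_a(1+a)^p2^{-a}<\infty$, dominated convergence shows that $s^{-1}\int_0^sW^p$ has a finite limit $b\ge1$ as $s\to\pm\infty$. Hence $h(s)/s\to1/b$. Changing variables in \eqref{eq:degGprime} gives the asserted limit for boxes, with $\delta=(2\Lambda b)^{-d}$. Since $F^*\omega$ is bounded, it holds for balls as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The volume form of $M$ is cohomologous to a positive multiple of $\omega$. By Theorem~\ref{thm:B} and Stokes' theorem, $F$ has positive asymptotic degree, so $M$ is elliptic. By Theorem~\ref{thm:A}, no Lipschitz map $f':\RR^n\to M$ has $\deg>0$ on $\cA(f')$. The remaining assertions follow from Corollary~\ref{cor:positive}.
\end{proof}

\begin{thebibliography}{MST}

\bibitem[AY]{AY} G. Antonelli and R. Young, \emph{Ergodic maps and the cohomology of nilpotent Lie groups}, Math. Ann. \textbf{392} (2025), 5491--5519.

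\bibitem[BGM]{BGM} A. Berdnikov, L. Guth and F. Manin, \emph{Degrees of maps and multiscale geometry}, Forum Math. Pi \textbf{12} (2024); arXiv:2207.12347.

\bibitem[EL]{EL} P. Erd\H os and L. Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, in Infinite and Finite Sets, North-Holland, 1975, 609--627.

\bibitem[FF]{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem[FM]{FM} J. Feldman and C. C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras.~I}, Trans. Amer. Math. Soc. \textbf{234} (1977), 289--324.

\bibitem[G]{G} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Progress in Mathematics 152, Birkh\"auser, 1999.

\bibitem[HP]{HP} S. Heikkil\"a and P. Pankka, \emph{De Rham algebras of closed quasiregularly elliptic manifolds are Euclidean}, Ann. of Math. \textbf{201} (2025).

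\bibitem[LP]{LP} E. Le Donne and P. Pankka, \emph{Closed BLD-elliptic manifolds have virtually Abelian fundamental groups}, New York J. Math. \textbf{20} (2014).

\bibitem[Ma]{Ma} F. Manin, \emph{Volume distortion in homotopy groups}, Geom. Funct. Anal. \textbf{26} (2016).

\bibitem[MP]{MP} F. Manin and E. Prywes, \emph{On elliptic and quasiregularly elliptic manifolds}, arXiv:2410.19121.

\bibitem[MV]{MV} O. Martio and J. V\"ais\"al\"a, \emph{Elliptic equations and maps of bounded length distortion}, Math. Ann. \textbf{282} (1988), 423--443.

\bibitem[MST]{MST} M. Mukherjee, S. Samanta and S. Thandar, \emph{Cohomology and multiplicative gaps for quasi-isometries of nilpotent groups}, arXiv:2610.13055.

\bibitem[N]{N} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60} (1954), 383--396.

\bibitem[P]{P} E. Prywes, \emph{A bound on the cohomology of quasiregularly elliptic manifolds}, Ann. of Math. \textbf{189} (2019), 863--883.

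\end{thebibliography}

\end{document}
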